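\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Step}{Step}
\newtheorem{Case}{Case}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\title[Limit measures of tropical K3 surfaces]
{Limit measures of tropical K3 surfaces, a Weierstrass normal form and the minimum principle}
\author{Claude}
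\date{Autonomous unpublished manuscript}

\begin{abstract}
When the bases of elliptic K3 surfaces collapse to an interval in their McLean metrics, the limit measure has a piecewise linear density. By a theorem of Odaka and Oshima, its graph is the Alexeev--Brunyate--Engel polygon of the limit of the periods. We give a short proof, valid for all sequences, which uses no stable reduction, no Kulikov model and no basis of $2$-cycles. The density is read off from a Weierstrass equation with $19$ coefficients. The limit of the periods is then recovered from the total area of the base, by elementary properties of harmonic functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we reprove the main theorem of \cite{Od}, Theorem 4.3 there and Theorem \ref{main} below. The base of a Weierstrass elliptic K3 surface carries the McLean metric, and the resulting sphere is called a tropical K3 surface. The moduli space has a Satake compactification whose boundary consists of a $17$-dimensional hyperbolic orbifold and two points $p_{\rm seg}$, $p_{\rm nn}$. A point $[l]$ of the orbifold determines a concave PL (piecewise linear) function $V(l)$, hence an interval with a measure. The theorem says that, away from $p_{\rm nn}$, these spheres and intervals form a continuous family in the measured Gromov--Hausdorff topology.

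\subsubsection*{History of the problem}
Continuity without measures is due to Odaka and Oshima \cite[\S 7]{OO}, and Ouyang and Tian \cite[Appendix]{OT} give a simpler proof of it. That statement does not distinguish the points of the orbifold. PL densities for collapsing hyperk\"ahler metrics appear in the work of Honda, Sun and Zhang \cite{HSZ}. The function $V(l)$ was found independently by Alexeev, Brunyate and Engel \cite[\S 7A]{ABE} and by Oshima.

We know of two proofs of the measured statement. Oshima's computes periods over explicit $2$-cycles; we know it only through the account in \cite{Od}, which lists it as in preparation. Odaka's quotes Oshima's asymptotics of the metric \cite[Lemma 4.4]{Od}, proves a stable reduction theorem case by case, and then appeals to the Kulikov models of \cite{ABE} and the computation of their monodromy by symplectic topology.

\subsubsection*{Comparison and organization}
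The main difficulty is to match the density with the periods. We do this by computing a single number, the area of the base.

Part 1 is algebraic. Near the $0$-cusp we write the surface in a normal form with coefficients $c_1,\dots,c_{19}$, one for each simple root of $II_{1,17}$. Their absolute values determine a vector $l(c)$ of the Coxeter chamber, and the discriminant has size $e^{-V(l(c))}$ on most of the base.

In Part 2 this gives the limit measure and the area. The area computes the square of the imaginary part $Y$ of the period, and we find $Y^2\sim l(c)^2$. In generic directions $Y$ is asymptotically an integral linear function of the $\log|c_j|$, and the equality of squares forces it to be $l(c)$ up to an automorphism of the lattice. The minimum principle extends this to an inequality for all $c$, and the equality of squares, used once more, ends the proof. The walls of the chamber need no separate treatment.

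Apart from textbook material we use Vinberg's simple roots and the descriptions of the compactifications in \S\ref{cpt.sec}. From \cite{Od} and \cite{ABE} we take only definitions. The metric estimates are proved here.

Several ingredients have precedents. Coefficients indexed by a Dynkin diagram occur in the work of Alexeev and Thompson \cite{AT}. Lemma \ref{generic} is in the spirit of the monomial-divisor mirror map \cite{AGM} and of tropical period computations such as \cite{AGIS}. The definition of $l(c)$ imitates the retraction onto a dominant chamber used for Newton points \cite{Ko}. The identity $l^2=2\int V(l)$ is the polygon form of the count of triple points in \cite{FS}, cf.\ \cite{ABE}. The estimate of the metric through the discriminant goes back to \cite[\S 7.3]{OO}.

\part{Weierstrass equations near the cusp}

\section{Review of the moduli space and its boundary}

\subsection{Some notation}
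A \emph{pair} $F=(f,g)$ consists of Laurent polynomials in $s$ with exponents in $[-4,4]$ and $[-6,6]$. We regard $s^4f$ and $s^6g$ as sections of $\mathcal O_{\PP^1}(8)$ and $\mathcal O_{\PP^1}(12)$. The pair is \emph{minimal} at a point of $\PP^1$ unless these sections vanish there to orders $\ge4$ and $\ge6$ respectively. Put
\[
X_F\colon y^2=x^3+fx+g,\qquad \Delta=-4f^3-27g^2,\qquad
\Omega=\frac{dx}{y}\wedge\frac{ds}{s}.
\]
The moduli space $M_W$ is the quotient by $\C^*\times SL_2(\C)$ of the set of everywhere minimal pairs with $\Delta\not\equiv0$. Let $\M$ be its quotient by complex conjugation, called $\M_{\rm K3}(a)$ in \cite{Od}.

Let $L=II_{1,17}$, with positive cone $C^+$ and with $O^+(L)$ the group of isometries preserving $C^+$. Write $|l|=\sqrt{l^2}$ and
\[
\HH=O^+(L)\backslash C^+/\R_{>0}.
\]
This hyperbolic orbifold is $\M_{\rm K3}(d)^\tau$ in \cite{Od}.

For $\xi\in\M$, the orthogonal complement $\Lambda$ of the fiber and the section in $H^2$ of the resolved surface is isomorphic to $II_{2,18}$. If $e\in\Lambda$ is primitive and isotropic, then $e^\perp/e\simeq L$, and we set
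\begin{equation}\label{Y.def}
Y(\xi,e)=2\pi\im\frac{\Omega}{(\Omega,e)} \bmod e,
\qquad\text{so that}\quad
Y^2=2\pi^2\frac{(\Omega,\bar\Omega)}{|(\Omega,e)|^2}.
\end{equation}
This vector is defined up to $O(L)$, and we regard it as a point of $O^+(L)\backslash C^+$.

\subsection{The compactifications}\label{cpt.sec}
The Satake compactification for the adjoint representation is a compact metrizable space
\[
\overline{\M}=\M\sqcup\HH\sqcup\{p_{\rm seg},p_{\rm nn}\}
\]
in which $\M$ is dense. The two points correspond to the isotropic planes of types $E_8^{\oplus2}$ and $D_{16}^+$ respectively, as do the two $1$-cusps of the Baily--Borel compactification. We use the following facts. The first two restate the definitions of the topologies by Siegel sets (see \cite[\S III.3]{BJ}, \cite[\S 2]{OO}), and the third is from \cite[\S 7, Theorem 7.9]{OO}.

\begin{enumerate}
\item[(F1)] A sequence $\xi_i\in\M$ tends to $[l]\in\HH$ if and only if, for some choice of $e_i$, we have $|Y(\xi_i,e_i)|\to\infty$ and $[Y(\xi_i,e_i)]\to[l]$.
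\item[(F2)] Such a sequence tends to the Baily--Borel $0$-cusp. A sequence tending to $p_{\rm seg}$ has all its Baily--Borel limit points in the closure of the $1$-cusp of type $E_8^{\oplus2}$.
\item[(F3)] The Baily--Borel compactification of $M_W$ is the GIT quotient of the space of pairs, and the points of $M_W$ are stable. The closure of that $1$-cusp is the image of the nonzero constant pairs, which are polystable. Those with $\Delta=0$ give the $0$-cusp.
\end{enumerate}

By Luna's slice theorem \cite{Lu}, a neighborhood of a polystable point maps onto a neighborhood in the quotient. So if $\xi_i\to\xi\in\HH\sqcup\{p_{\rm seg}\}$, \emph{a subsequence is represented by pairs converging to a nonzero constant pair, whose discriminant vanishes if $\xi\in\HH$.}

The choice of $e_i$ in (F1) is harmless:

\begin{Lem}\label{unique}
Suppose $|Y(\xi_i,e_i)|\to\infty$. Then $\xi_i\to[l]\in\HH$ if and only if $[Y(\xi_i,e_i)]\to[l]$.
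\end{Lem}

\begin{proof}
Suppose $\xi_i\to[l]$, and let $e'_i$, $Y'_i$ be given by (F1). It suffices to show $e_i=\pm e_i'$ for large $i$. By \eqref{Y.def}, the projections of $e_i$ and $e_i'$ to the period plane have lengths tending to $0$. By isotropy, so do their projections to its negative definite complement. Hence the integer $(e_i,e'_i)$ is eventually $0$.

If $e_i\ne\pm e'_i$, its image $\bar e_i\in (e_i')^\perp/e_i'$ is a nonzero isotropic lattice vector. As $[Y_i']$ converges, $|(Y'_i,\bar e_i)|\ge\delta|Y'_i|$ for a fixed $\delta>0$. Then
\[
2\pi\frac{|Y_i'|}{|Y(\xi_i,e_i)|}=2\pi\Bigl|\frac{(\Omega,e_i)}{(\Omega,e'_i)}\Bigr|\ge|(Y'_i,\bar e_i)|\ge\delta|Y'_i|,
\]
which is impossible for large $i$.
\end{proof}

\subsection{The PL function}
By Vinberg \cite{Vi}, $L$ is generated by $19$ simple roots, with $\alpha_j^2=-2$, product $1$ for neighbors in the following diagram, and product $0$ otherwise:
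\[
\begin{array}{ccccccccccccc}
&&&&\alpha_1&&&&\alpha_{19}&&&&\\
&&&&|&&&&|&&&&\\
\alpha_2&-&\alpha_3&-&\alpha_4&-&\cdots&-&\alpha_{16}&-&\alpha_{17}&-&\alpha_{18}.
\end{array}
\]
The chamber $P=\{l\mid (l,\alpha_j)\ge0\text{ for all }j\}$ has nonempty interior and lies in the closure of $C^+$. The orbifold $\HH$ is $(P\cap C^+)/\R_{>0}$ modulo the \emph{symmetry} $j\mapsto20-j$.

\begin{Def}[{\cite[\S\S 4C, 7A]{ABE}, cf.\ \cite[\S 4.3]{Od}}]\label{V.def}
For $l\in P$ put $a_j=(l,\alpha_j)$, $\beta=a_3+2a_2-a_1$ and $\gamma=a_3-a_1$. The PL function $V(l)$ starts at height $h$ and has slope $10-j$ on the $j$-th of $19$ consecutive intervals, of lengths $\ell_j\geq 0$. Here $\ell_j=a_j$ for $4\le j\le16$,
\[
\begin{array}{c|cccc}
&h&\ell_1&\ell_2&\ell_3\\ \hline
\beta\le0&0&-\beta/3&a_2&a_3\\
\gamma\le0\le\beta&\beta&0&-\gamma/2&a_3\\
0\le\gamma&2a_2&0&\gamma/2&a_1
\end{array}
\]
and $\ell_{19},\ell_{18},\ell_{17}$ are given by the symmetric table.\footnote{The summary in \cite[\S 4.3]{Od} gives $h=\max\{\beta,0\}$, which covers the first two rows. In every row $h$ is fixed by the relation $h+9\ell_1+8\ell_2+7\ell_3=3a_1+2a_2+4a_3$, which makes the polygon close up.}
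\end{Def}

We need a closed formula for $V(l)$. For $m\in\R^{19}$ put $\alpha(m)=\sum m_j\alpha_j$. The kernel of $\alpha$ is spanned by
\[
k=(3,2,4,\ 6,5,\dots,-5,-6,\ -4,-2,-3).
\]
Call $m$ \emph{dominant} if $\alpha(m)\in P$, that is, if all the numbers $a_j(m)=\sum_{i\sim j}m_i-2m_j$ are nonnegative, where $i$ runs over the neighbors of $j$. Put
\[
\mu_j(w)=m_j+k_jw,\qquad I_m=\{w\in\R\mid \mu_j(w)\ge0\text{ for all }j\}.
\]
Let $V_m\colon I_m\to\R_{\ge0}$ be the minimum of the $21$ affine functions
\begin{equation}\label{lines}
\begin{gathered}
3\mu_1,\quad 2\mu_1+\mu_2,\quad 2\mu_3,\quad \mu_1+\mu_3,\qquad \mu_4,\ \dots,\ \mu_{16},\\
\mu_{19}+\mu_{17},\quad 2\mu_{17},\quad 2\mu_{19}+\mu_{18},\quad 3\mu_{19}.
\end{gathered}
\end{equation}
Their slopes are $9,8,8,7,6,\dots,-7,-8,-8,-9$.

\begin{Lem}\label{polygon}
Let $m$ be dominant and $l=\alpha(m)$.
\begin{enumerate}
\item $V_m$ is $V(l)$, up to a translation of the variable.
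\item $l^2=2\int V_m\,dw$.
\item If exactly one of the functions \eqref{lines} attains the minimum at some interior point of $I_m$, then $a_j>0$ for each $\mu_j$ occurring in that function.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The vector $\mu(w)$ is dominant. The inequalities $a_1,\dots,a_9\ge0$ give in turn
\[
\frac{\mu_1}3\le\frac{\mu_4}6,\qquad
\frac{\mu_2}2\le\frac{\mu_3}4\le\frac{\mu_4}6\le\frac{\mu_5}5\le\dots\le\frac{\mu_9}1,\qquad \mu_{10}\ge0 .
\]
So $I_m$ is defined by $w^-\le w\le w^+$, where $w^-=\max\{-m_1/3,-m_2/2\}$ and $w^+=\min\{m_{19}/3,m_{18}/2\}$. Note that $\beta=2m_1-3m_2$, and that $\gamma=(2\mu_1+\mu_2)-2\mu_3$ decides which line of slope $8$ is lower. To study the left end, translate so that $w^-=0$, that is, $\min\{m_1,m_2\}=0$.

If $m_1=0$, then $\gamma\le\beta\le0$. The lines $9w$, $m_2+8w$, $m_3+7w$, $m_4+6w$ cross consecutively at $m_2$, $m_3-m_2$, $m_4-m_3$. This gives the first row of the table.

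If $m_2=0$, then $\beta\ge0$, and $3\mu_1$ is redundant for $w\ge0$. The lines $2\min\{m_1,m_3\}+8w$, $m_1+m_3+7w$, $m_4+6w$ cross consecutively at $|m_1-m_3|$ and $m_4-m_1-m_3$. This gives the other two rows.

For $4\le j\le16$, the crossing of $\mu_j$ with the next line lies $a_j$ to the right of its crossing with the preceding one. The right end is symmetric. Thus the crossings occur in order between $w^-$ and $w^+$, and (1) follows.

(2) Integration by parts gives
\[
2\int V_m\,dw=\bigl[wV_m\bigr]_{w^-}^{w^+}+\int(V_m-wV_m')\,dw ,
\]
and on each edge $V_m-wV'_m$ is the constant term of the corresponding line. So the $j$-th edge contributes $m_ja_j$ for $4\le j\le16$. According to the row of the table, the left endpoint and the first three edges contribute
\begin{gather*}
-m_1\beta+(2m_1+m_2)a_2+(m_1+m_3)a_3,\\
m_2\beta/2-(2m_1+m_2)\gamma/2+(m_1+m_3)a_3,\\
\text{or}\quad m_2a_2+m_3\gamma+(m_1+m_3)a_1 .
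\end{gather*}
Each equals $m_1a_1+m_2a_2+m_3a_3$. The total is $\sum m_ja_j=l^2$.

(3) The edge carried by that function has positive length. By the table, the edges carried by $3\mu_1$, $2\mu_1+\mu_2$, $2\mu_3$, $\mu_1+\mu_3$ and $\mu_j$ have lengths at most $a_1$, $\min\{a_1,a_2\}$, $a_3$, $\min\{a_1,a_3\}$ and $a_j$ respectively.
\end{proof}

\section{A normal form indexed by the simple roots}

\subsection{The family}
For $c\in\C^{19}$ put $u_j=c_js^{-k_j}$ and
\[
p=1+u_2,\quad b=u_1+u_3,\qquad p'=1+u_{18},\quad b'=u_{19}+u_{17}.
\]
Let $X_c$ be the Weierstrass surface $y^2=x^3+Ax^2+2Bx+C$, where
\[
A=pp',\qquad B=bp'+b'p,\qquad
C=u_1^2p'+u_{19}^2p+2bb'-\sum_{j=4}^{16}u_j .
\]
Its pair is $F_c=(2B-\frac13A^2,\ C-\frac23AB+\frac2{27}A^3)$, and $F_0=(-\frac13,\frac2{27})$. The form is chosen so that the term $bb'$ cancels in $E:=B^2-AC$. Indeed, expanding gives
\begin{equation}\label{disc}
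\begin{aligned}
E={}&p'^2(2u_1u_3+u_3^2-u_1^2u_2)+pp'\sum_{j=4}^{16}u_j\\
&+p^2(2u_{19}u_{17}+u_{17}^2-u_{19}^2u_{18}),\\
\Delta={}&4A^2E+4B^3-36BE-27C^2 .
\end{aligned}
\end{equation}

\begin{Lem}\label{slice}
Pairs tending to $F_0$ are equivalent to pairs $F_c$ with $c\to0$.
\end{Lem}

\begin{proof}
At $c=0$, the derivatives in $c_4,\dots,c_{16}$ span all variations of $g$. Modulo these, the other six derivatives give the monomials $s^{\pm2},s^{\pm3},s^{\pm4}$ of $f$, and the Lie algebra of $\C^*\times SL_2(\C)$ gives $s^{-1},1,s$. Apply the submersion theorem.
\end{proof}

\subsection{An invariant torus}
Fix $0<\epsilon<1$ so small that, for all $|c_j|<\epsilon$, the function $Q=x+A+2B/x+C/x^2$ has positive real part on $|s|=1$, $|x|=1/2$. Setting $y=x\sqrt Q$ there defines a torus in $X_c$. Let $e$ be its class. Then
\begin{equation}\label{torus.period}
(\Omega,e)=\oint\!\!\oint Q^{-1/2}\,\frac{dx}x\,\frac{ds}s\longrightarrow(2\pi\sqrt{-1})^2\qquad(c\to0).
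\end{equation}

\begin{Lem}\label{torus}
For general $c$ the surface $X_c$ is smooth. When it is smooth and all $|c_j|<\epsilon$, the class $e$ is a primitive isotropic vector of $\Lambda$, invariant under monodromy.
\end{Lem}

\begin{proof}
The torus varies continuously with $c$. It misses the section, a fiber, and a copy of itself over a nearby circle. Since the smooth members form a connected family, it remains to find one on which $e$ is primitive.

Take $b=b'=0$ and small nonzero $c_2,c_{18}$. Take $C=Ar$, with $r$ a small general Laurent polynomial with exponents in $[-4,4]$. The surface $y^2=x^3+A(x^2+r)$ is smooth where $A\ne0$ by Bertini's theorem. Over the four simple zeros of $A$ it is smooth because $r\ne0$, and its fibers there are cuspidal.

Join a zero inside the unit circle to one outside by an arc through smooth fibers which crosses the circle once. Over the crossing the torus cuts out a simple loop with $\oint dx/y\ne0$, so another loop of that fiber meets it once. Transport the second loop along the arc, and cap it off near the two cuspidal fibers, which are simply connected. The resulting $2$-cycle has intersection number $\pm1$ with $e$.
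\end{proof}

Choose a nonzero polynomial $D(c)$, divisible by $c_1\cdots c_{19}$, which vanishes whenever $X_c$ is singular. Put
\[
U=\{c\mid D(c)\ne0,\ |c_j|<\epsilon\text{ for all }j\},\qquad Y(c)=Y(X_c,e).
\]

\subsection{The discriminant}
Let $c\in U$ and $m_j=\log(\epsilon/|c_j|)$. Order $\R^{19}$ coordinatewise. The dominant vectors $\le m$ form a closed set which contains $0$ and is stable under coordinatewise maxima. Hence it has a largest element $N=N(c)$. Put
\[
l(c)=\alpha(N),\qquad I=I_N,\qquad V=V_N,
\]
and let $R$ be the length of $I$ and $H$ the maximum of $V$. We record three properties.

\begin{enumerate}
\item[(N1)] If $a_j(N)>0$, then $N_j=m_j$. Otherwise $N_j$ could be increased.
\item[(N2)] $I=\{w\mid |c_j|e^{-k_jw}\le\epsilon\text{ for all }j\}$. Indeed $-wk$ is dominant, so $-wk\le m$ if and only if $-wk\le N$.
\item[(N3)] All $N_j$ are positive, and they tend to $\infty$ as $c\to0$. Hence the same holds for $R$, $H$ and $l(c)^2$.
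\end{enumerate}
For (N3), note that by Lemma \ref{polygon}(1) an interior point of $P$ has a preimage $\mu(w)\ge0$. Perturbing it, we get a vector $m^*$ with all $m_j^*>0$ and all $a_j(m^*)>0$. Then $N\ge\min_j(m_j/m_j^*)\,m^*$.

\begin{Lem}\label{disc.lem}
Let $c\to0$ in $U$, and put $K=\min\{H,\sqrt R\}$. There is a union $J\subset I$ of boundedly many intervals of length at most $2K$ such that, uniformly for $w=\log|s|\in I\setminus J$,
\[
u_j(s)\to0\ \text{ for all }j,\qquad \log|\Delta(s)|=-V(w)+O(1).
\]
\end{Lem}

\begin{proof}
Form the functions \eqref{lines} for $N$. Let $J$ consist of the points within $K$ of an end of $I$ or of a crossing of two of these lines with different slopes. Let $w\in I\setminus J$. We have $|u_j|\le\epsilon e^{-\mu_j(w)}$. Since $\mu_j(w)\ge K\to\infty$ for $j\ne10$, and $u_{10}=c_{10}$, all $u_j$ tend to $0$.

At $w$, one of the $21$ functions is smaller than all the others by at least $K$. For different slopes this is the choice of $J$. If the minimum has slope $8$, the two functions of that slope have sum $2(\mu_1+\mu_3)+\mu_2\ge2V+2K$, so the other is at least $V+2K$. Slope $-8$ is symmetric.

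Consider the corresponding $21$ monomials $u_1^3,u_1^2u_2,u_3^2,u_1u_3,u_4,\dots$. By Lemma \ref{polygon}(3) and (N1), the one belonging to the minimum has modulus exactly $\theta=\epsilon^de^{-V(w)}$, where $d\le3$ is its degree. The others are $o(\theta)$, and $\theta\to0$. In particular
\[
E=O(\theta),\qquad C=O(\theta^{2/3}),\qquad B^3=u_1^3+u_{19}^3+o(\theta).
\]
By \eqref{disc}, $\Delta$ is, up to $o(\theta)$, a linear combination of the $21$ monomials with fixed nonzero coefficients. So $|\Delta|$ is comparable to $\theta$.
\end{proof}

\part{Application to limit measures}

\section{Continuity of the geometric realization map}

\subsection{The statement}
For complex numbers $f,g$ with $\Delta\ne0$, let $\A(f,g)$ be the covolume of the period lattice of $dx/y$ on $y^2=x^3+fx+g$. It satisfies $\A(t^2f,t^3g)=|t|^{-1}\A(f,g)$. The \emph{McLean metric} of a pair $F$ is
\[
\A(F(s))\,|ds/s|^2=\A(s^4f,s^6g)\,|ds|^2 .
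\]
By Fubini's theorem its total area satisfies $(\Omega,\bar\Omega)=4\Area(F)$.

\begin{Def}[{cf.\ \cite[Definition 4.2]{Od}}]
For a nonzero concave function $V\ge0$ on a compact interval, let $\mathbf I(V)$ be that interval with length element $\sqrt V\,dw$ and measure $V\,dw$. Define $\tilde\Phi$ on $\overline\M\setminus\{p_{\rm nn}\}$ as follows.
\begin{enumerate}
\item For $\xi\in\M$, it is $\PP^1$ with the McLean metric and its area measure.
\item For $[l]\in\HH$ with $l\in P$, it is $\mathbf I(V(l))$.
\item For $p_{\rm seg}$, it is $\mathbf I(1)$.
\end{enumerate}
All spaces are rescaled to have diameter $1$ and mass $1$.
\end{Def}

\begin{Thm}[{Odaka, Oshima; \cite[Theorem 4.3]{Od}}]\label{main}
The map $\tilde\Phi$ is continuous for the measured Gromov--Hausdorff topology.
\end{Thm}

\begin{Rem}
In \cite{Od}, measures are taken up to positive factors and $p_{\rm seg}$ is given the zero measure. That version follows, by multiplying the measures along a sequence tending to $p_{\rm seg}$ by factors tending to $0$.
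\end{Rem}

We metrize the topology by the Gromov--Hausdorff--Prokhorov distance $d$. It is small if some Borel surjection distorts distances little and pushes one measure to a measure close to the other in total variation.

\subsection{Estimates of the metric}
As the numbers $(f,g)$ tend to $F_0$, the curve tends to $y^2=x^3+x^2$. Its period lattice is $\omega(\Z+\tau\Z)$, where $\omega\to2\pi\sqrt{-1}$, and the $q$-expansion of the $j$-invariant gives $2\pi\im\tau=-\log|\Delta|+O(1)$. Hence
\begin{equation}\label{nodal}
\A(f,g)=(2\pi+o(1))\log(1/|\Delta|).
\end{equation}
Put $\rho=\max\{|f|^{1/2},|g|^{1/3}\}$. By homogeneity, \eqref{nodal} and compactness of $\{\rho=1\}$, we have for all $(f,g)$
\begin{equation}\label{upper}
\A=O\bigl(\rho^{-1}(1+\log^+(\rho^6/|\Delta|))\bigr).
\end{equation}
Write $\|\cdot\|$ for the largest modulus of a coefficient.

\begin{Lem}\label{local}
Let $F_i$ converge to a pair which is minimal on a closed disc in $\C$. Suppose $H_i\ge1$ and $\log\|\Delta_i\|=O(H_i)$. Then, in the McLean metric of $F_i$, subdiscs of radius $\delta$ have area $O(H_i\delta^{2/11})$ and diameter $O(H_i^{1/2}\delta^{1/11})$.
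\end{Lem}

\begin{proof}
Apply \eqref{upper} to the polynomials $(s^4f_i,s^6g_i)$, and call the density $\A_i$. At each point of the disc, the first limit polynomial has order $\le3$ or the second has order $\le5$. So locally $\rho_i^{-1}=O(1+\sum|s-s_{i,n}|^{-5/3})$, with at most five points $s_{i,n}$. Thus $\rho_i^{-1}$ is bounded in $L^q$ for $q<6/5$. By factoring into linear terms, $\log(|s^{12}\Delta_i|/\|\Delta_i\|)$ is bounded in $L^q$ for all finite $q$. H\"older's inequality gives $\|\A_i\|_{L^{11/10}}=O(H_i)$, and then the area bound.

The mean length of the segments from a point $s_0$ of the subdisc to all its points is $O(\int\A_i^{1/2}|s-s_0|^{-1})$, with the integral over the subdisc. This is $O(H_i^{1/2}\delta^{1/11})$ by H\"older's inequality. So any two points can be joined through a third within this bound.
\end{proof}

Write $F^w(s)=F(e^ws)$. Call a pair \emph{centered} if one of $f,g$ has a nonzero constant term and no terms in $s^{\pm1}$.

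\begin{Lem}\label{collapse}
Let $F_i$ represent $\xi_i\in\M$. Let $V_i\ge0$ be concave, with maximum $H_i\ge1$, on an interval $I_i=[w_i^-,w_i^+]$ of length $R_i\to\infty$. Assume the following.
\begin{enumerate}[(a)]
\item The constant terms of $F_i$ tend to $(f_0,g_0)\ne0$. Uniformly for $w\in I_i$, we have $\|F_i^w\|=O(1)$ and $\log\|\Delta_i^w\|=O(H_i)$.
\item All limit points of $F_i^{w_i^-}$ and $F_i^{w_i^+}$ are centered and nonconstant.
\item For some $\kappa>0$, we have $\A(F_i(s))=(\kappa+o(1))V_i(\log|s|)$ uniformly for $\log|s|\in I_i\setminus J_i$, where $J_i$ is a union of boundedly many intervals of total length $o(R_i)$.
\end{enumerate}
Then $d(\tilde\Phi(\xi_i),\mathbf I(V_i))\to0$ and $\Area(F_i)\sim2\pi\kappa\int V_i\,dw$.
\end{Lem}

\begin{proof}
By (a), for $n>0$ the coefficients of $s^{\pm n}$ in $F_i^w$ are $O(e^{-n|w-w_i^\pm|})$. So a limit of $F_i^{w_i^-}$ is a pair of polynomials in $s^{-1}$. If it were not minimal at $a\in\C$, it would be $(f_0(1-a/s)^4,g_0(1-a/s)^6)$. Being centered, it would have $a=0$ and be constant, contrary to (b). Likewise the limits at the right end are minimal on $\PP^1\setminus\{0\}$. For arbitrary $w_i\in I_i$, a limit of $F_i^{w_i}$ is either $(f_0,g_0)$ or an end limit with $s$ rescaled, so it is minimal on $\C^*$.

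Let $\varpi\colon\PP^1\to I_i$ send $s$ to the point nearest to $\log|s|$. Apply Lemma \ref{local}, along subsequences, to the two discs $\varpi^{-1}(w_i^\pm)$ and to a fixed finite cover by discs of the annulus $e^{-1}\le|s|\le e$ for $F_i^{w_i}$. It follows that, uniformly, the preimage of any subinterval of length $r$ has area $O((r+1)H_i)$ and diameter $O((r+1)H_i^{1/2})$.

By (c), the push-forward of the area measure therefore differs from $2\pi\kappa V_i\,dw$ by $o(R_iH_i)$ in total variation. Also, the distance from $s$ to $s'$ is
\[
\Bigl|\int_{\varpi(s)}^{\varpi(s')}\sqrt{\kappa V_i}\,dw\Bigr|+o(R_iH_i^{1/2}).
\]
For the lower bound, a path must cross every intermediate circle. For the upper bound, follow a ray over $I_i\setminus J_i$, and use the diameter bound over $J_i$, $\varpi(s)$ and $\varpi(s')$. Both errors are negligible, since concavity gives $\int V_i\ge R_iH_i/2$ and $\int\sqrt{V_i}\ge R_iH_i^{1/2}/2$.
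\end{proof}

\begin{Prop}\label{metric}
As $c\to0$ in $U$,
\[
d\bigl(\tilde\Phi(X_c),\tilde\Phi([l(c)])\bigr)\to0
\qquad\text{and}\qquad Y(c)^2/l(c)^2\to1 .
\]
\end{Prop}

\begin{proof}
We check the hypotheses of Lemma \ref{collapse} for $I$ and $V$. Condition (c) holds with $\kappa=2\pi$, by Lemma \ref{disc.lem} and \eqref{nodal}.

We have $F_c^w=F_{c'}$ with $c'_j=c_je^{-k_jw}$, and this is bounded by (N2). The function $\log\|\Delta^w\|$ is $12$-Lipschitz in $w$. It is $O(H)$ off $J$, and $J$ has length $O(K)=O(H)$. This gives (a).

At the left end, (N2) shows that a limit of $c'$ is nonzero and has $c'_j=0$ for $j\ge10$. Its pair has $f=2(u_1+u_3)-\frac13(1+u_2)^2$, so it is centered. If it were constant, $f$ would give $u_1=u_2=u_3=0$, and then $g$ would give $u_j=0$ for all $j$. The right end is symmetric, so (b) holds.

The first claim now follows from Lemma \ref{polygon}(1). Moreover $\Area\sim4\pi^2\int V$. By \eqref{Y.def}, \eqref{torus.period} and Lemma \ref{polygon}(2),
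\[
Y^2=\frac{8\pi^2\Area}{|(\Omega,e)|^2}\sim2\int V\,dw=l(c)^2 .\qedhere
\]
\end{proof}

\subsection{From the area to the periods}
Call $n\in\Z^{19}$ \emph{generic} if all $n_j$ and all $a_j(n)$ are positive, and the monomials of $D$ have distinct weights when $c_j$ has weight $n_j$.

\begin{Lem}\label{generic}
Let $n$ be generic. If $c\in U$ satisfies $-\log|c_j|=Tn_j+O(1)$ with $T\to\infty$, then $Y(c)/T\to\alpha(n)$ in $O^+(L)\backslash C^+$.
\end{Lem}

\begin{proof}
Let $\Sigma\ni n$ be the open convex cone of those $m$ for which all $m_j$ and $a_j(m)$ are positive and the same monomial of $D$ has strictly least weight. Write $c_j=\epsilon\exp(\sqrt{-1}\zeta_j)$. For large $T_0$ that monomial dominates on the tube $\im\zeta\in T_0n+\Sigma$, so the tube maps into $U$.

Choose a marking over the tube and $e'\in\Lambda$ with $(e,e')=1$. Then $Z=2\pi(\Omega/(\Omega,e)-e')\bmod e$ is a holomorphic map to $L\otimes\C$, and we may assume that $Y=\im Z$ lies in $C^+$. Since monodromy fixes $e$,
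\[
Z(\zeta+2\pi v)=\sigma_vZ(\zeta)+2\pi\phi(v)\qquad(v\in\Z^{19}),
\]
with $\sigma_v\in O^+(L)$ and $\phi(v)\in L$.

\begin{Step}[A scaling limit]
Put $Y_T(\zeta)=Y(T\zeta)/T$. For $\lambda\in C^+$ the function $(\lambda,Y)$ is positive and pluriharmonic. Harnack's inequality on the half-plane $\{tn\mid\im t>T_0\}$ shows that $(\lambda,Y_T)$ is bounded at $\sqrt{-1}\,n$ as $T\to\infty$. Since $C^+$ spans $L\otimes\R$, the $Y_T$ form a normal family on $\im\zeta\in\Sigma$. Let $Y_\infty$ be a limit. It is pluriharmonic, and it is fixed by every $\sigma_v$, because $Y_T(\zeta+2\pi v/T)=\sigma_vY_T(\zeta)$. On the tube $N(c)=\im\zeta$, so Proposition \ref{metric} gives
\begin{equation}\label{square}
Y_\infty(\zeta)^2=\alpha(\im\zeta)^2 .
\end{equation}
\end{Step}

\begin{Step}[The limit is linear]
Applying $\partial_i\bar\partial_j$ to \eqref{square} gives $4(\partial_iY_\infty,\bar\partial_jY_\infty)=(\alpha_i,\alpha_j)$. This matrix has rank $18$, so the $\partial_iY_\infty$ span $L\otimes\C$, and all $\sigma_v=1$. Thus $\phi$ is additive, and we extend it linearly. Now $Z-\phi$ is holomorphic and periodic, so its mean over $\re\zeta$ is constant. The mean of $Y_T$ over $\zeta+[0,2\pi/T]^{19}$ is therefore $\phi(\im\zeta)+O(1/T)$. Hence every limit $Y_\infty$ equals $\phi(\im\zeta)$, and the whole family converges.
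\end{Step}

\begin{Step}[Identification]
By \eqref{square}, $\phi$ and $\alpha$ induce the same quadratic form on $\R^{19}$, of rank $18$. So both are onto $L\otimes\R$ with kernel its radical, and $\phi=\sigma\circ\alpha$ for a real isometry $\sigma$ preserving $C^+$. We have $\sigma L=\phi(\Z^{19})\subset L$ and $\det\sigma=\pm1$, so $\sigma\in O^+(L)$.
\end{Step}

Finally, lift the given $c$ to $\zeta$ with bounded real part. Then $\zeta/T\to\sqrt{-1}\,n$, and $Y(c)/T=Y_T(\zeta/T)\to\sigma\alpha(n)$.
\end{proof}

\begin{Prop}\label{period}
For every $c\in U$, the hyperbolic distance in $\HH$ satisfies
\[
\cosh\dist\bigl([Y(c)],[l(c)]\bigr)\le|Y(c)|/|l(c)| .
\]
In particular, by Proposition \ref{metric}, this distance tends to $0$ as $c\to0$.
\end{Prop}

\begin{proof}
For $\lambda,\lambda'\in C^+$ put
\[
\langle\lambda,\lambda'\rangle=\min_{\sigma\in O^+(L)}(\sigma\lambda,\lambda')
=|\lambda|\,|\lambda'|\cosh\dist([\lambda],[\lambda']).
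\]
Fix $\lambda$. Take a generic $n$ and $T>0$ with $Tn\le N(c)$, and set
\[
c_j(t)=c_j\,(e^Tt)^{n_j}\qquad(|t|<1).
\]
Then $|c_j(t)|<\epsilon$ and $c(e^{-T})=c$, so $c(t)\in U$ outside a finite set. There $\psi(t)=\langle\lambda,Y(c(t))\rangle$ is positive. It is also superharmonic: as $O^+(L)$ acts properly on $C^+$, it is locally a minimum of finitely many harmonic functions.

By Lemma \ref{generic}, $\psi(t)/\log(1/|t|)\to\langle\lambda,\alpha(n)\rangle$ as $t\to0$. For $0<\nu<\langle\lambda,\alpha(n)\rangle$, the function $\psi(t)-\nu\log(1/|t|)$ is thus bounded below, and extends superharmonically over the finite set. Its lower limit at $|t|=1$ is nonnegative, so it is nonnegative by the minimum principle. Evaluating at $t=e^{-T}$ and increasing $\nu$ gives
\[
\langle\lambda,Y(c)\rangle\ge\langle\lambda,\alpha(Tn)\rangle .
\]

The permitted vectors $Tn$ accumulate at $N=N(c)$. Indeed, for small $\delta>0$ the vector $m=(1-\delta)N+\delta^2m^*$ satisfies the open conditions $0<m_j<N_j$ and $a_j(m)>0$, and multiples of generic vectors are dense among such $m$. Hence $\langle\lambda,Y(c)\rangle\ge\langle\lambda,l(c)\rangle$. Now take $\lambda=Y(c)$.
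\end{proof}

\subsection{Proof of Theorem \ref{main}}
Since $\M$ is dense and both topologies are metrizable, it suffices to take $\xi_i\in\M$ tending to $\xi\ne p_{\rm nn}$ and to prove $\tilde\Phi(\xi_i)\to\tilde\Phi(\xi)$ along a subsequence. By \S\ref{cpt.sec} we may represent $\xi_i$ by pairs $F_i\to F$, where either $F$ represents $\xi\in\M$, or $\xi\notin\M$ and $F$ is a nonzero constant pair.

\begin{Case}[Interior points]\label{interior}
Remove small discs around the finitely many zeros of the discriminant of $F$ on $\PP^1$. On the complement, the ratio of the metrics of $F_i$ and $F$ tends uniformly to $1$. By Lemma \ref{local}, applied in $s$ or $s^{-1}$, the discs have uniformly small area and diameter for all these metrics. The part of a path between its first and last visit to a disc can be replaced at the cost of that diameter. So the distances converge uniformly, and the measures converge in total variation.
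\end{Case}

\begin{Case}[$F$ is constant with $\Delta\ne0$]
Here $\xi=p_{\rm seg}$. The two unipotent subgroups of $SL_2(\C)$ move a nonzero component of $F$ in the directions $s$ and $s^{-1}$. By the implicit function theorem we may assume that this component of $F_i$ has no terms in $s^{\pm1}$.

Let $I_i$ be the set of $w$ for which the coefficients of all nonconstant terms of $F_i^w$ have modulus $\le1$. It is a compact interval, because $F_i$ is minimal at $0$ and $\infty$, and its length $R_i$ tends to $\infty$. Apply Lemma \ref{collapse} with $V_i=1$. Condition (a) holds because the constant term of $\Delta_i^w$ is independent of $w$ and has a nonzero limit. Condition (b) holds by construction. Condition (c) holds because $F_i(s)\to F$ uniformly at distance $\ge\sqrt{R_i}$ from the ends of $I_i$. So $\tilde\Phi(\xi_i)\to\mathbf I(1)$.
\end{Case}

\begin{Case}[$F$ is constant with $\Delta=0$]
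Scale so that $F=F_0$. By Lemma \ref{slice}, $\xi_i$ is represented by $X_{c^{(i)}}$ with $c^{(i)}\to0$. By Case \ref{interior} we may perturb $c^{(i)}$ into $U$, changing $\xi_i$ and $\tilde\Phi(\xi_i)$ by $o(1)$. Put $l_i=l(c^{(i)})$ and $Y_i=Y(c^{(i)})$. Propositions \ref{metric} and \ref{period} give
\[
d\bigl(\tilde\Phi(\xi_i),\tilde\Phi([l_i])\bigr)\to0,\qquad
|Y_i|\to\infty,\qquad \dist([Y_i],[l_i])\to0 .
\]

If $\xi=[l]\in\HH$, then $[l_i]\to[l]$ by Lemma \ref{unique}. The data in Definition \ref{V.def} are continuous in $l$, and the symmetry only reverses the interval. So $\tilde\Phi([l_i])\to\tilde\Phi([l])$.

If $\xi=p_{\rm seg}$, the same lemma shows that $[l_i]$ has no limit point in $\HH$. Let $R_i$ and $H_i$ be the length of the domain and the maximum of $V(l_i)$. The table gives $0\le (l_i,\alpha_j)\le3R_i+H_i$, while $l_i^2=2\int V(l_i)\ge R_iH_i$. If $H_i/R_i$ had a finite positive limit point, $l_i/|l_i|$ would have a convergent subsequence. So we may assume that $H_i/R_i$ tends to $\infty$ or to $0$.

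In the first case $V(l_i)\ge H_i-9R_i=(1-o(1))H_i$. In the second, the slopes being integers, $V(l_i)=H_i$ outside two intervals of length at most $H_i=o(R_i)$. In both cases $\tilde\Phi([l_i])\to\mathbf I(1)$. This completes the proof. \qed
\end{Case}

\subsection{Examples}
Let $m$ be dominant with positive entries, and take $c\in U$ with $|c_j|=\epsilon e^{-Tm_j}$ and $T\to\infty$. The proof shows that $X_c$ tends to $[\alpha(m)]$ and that the limit density is $V_m$, whatever the arguments of the $c_j$.

\begin{Ex}
For $m=(3,3,6,9,\dots,9,6,3,3)$ only $a_1$ and $a_{19}$ are nonzero, and $V_m=9(1-|w|)$ on $[-1,1]$. This is the shape obtained from Davenport--Stothers triples in \cite[\S 4.3]{Od}.
\end{Ex}

\begin{Ex}
For $m=(4,2,5,8,7,\dots,3,2,3,\dots,7,8,5,2,4)$ only $a_2$, $a_{10}$ and $a_{18}$ are nonzero, and $V_m=2$ on $[-1,1]$. Both ends are of type D in the terminology of \cite{Od}.
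\end{Ex}

\end{document}
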